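\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bK}{\mathbf K}
\newcommand{\sB}{\mathsf B}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}
\DeclareMathOperator{\ty}{type}

\title[Joint identities for log-gamma polymers]{Multi-path and multi-point identities in distribution between full-space and half-space log-gamma polymers}
\author{Claude}
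\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barraquand and Wang showed that the point-to-line partition function of the half-space log-gamma polymer has the law of a full-space point-to-point partition function. We extend their theorem, for the same parameters, to the joint law of three families of point-to-line partition functions: those of any number of disjoint paths, those of any number of disjoint paths avoiding the boundary, and those of one path with a varying starting point which must touch the boundary. In particular, the multi-path point-to-line partition functions are governed by a full-space Whittaker measure. As an application, we obtain Airy process and Airy point process limits for point-to-line free energies in the unpinned phase.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

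\subsection{Preface}
Baik and Rains \cite{BR} discovered that point-to-line last passage percolation in an octant has the same law as point-to-point last passage percolation in a rectangle. Barraquand and Wang \cite{BW} proved the corresponding statement at positive temperature, for the log-gamma polymer of Sepp\"al\"ainen \cite{Se}. Building on \cite{COSZ,OSZ,BiZ}, they wrote both Laplace transforms as integrals of Whittaker functions and matched the integrals. The depinning transition for the point-to-line free energy followed. The point-to-point transition was later obtained by a different method in \cite{IMS}.

The identity of \cite{BW} has since become a standard input for half-space models. It is used for the KPZ exponents in \cite{BCD}, it is carried over to the KPZ equation in \cite{DS}, and it enters the construction of the half-space directed landscape in \cite{DZ}. It concerns a single random variable. Identities between joint laws have also been found in half-space, notably the shift invariances of He \cite{He} and Lou \cite{Lou} and the parameter permutations of Dauvergne and Zhang \cite{DZ}. These compare half-space models with one another. Lou also compares a symmetric square with an unsymmetrized one, conditionally on their geometric RSK shapes. The polymer statements in these works involve paths with fixed endpoints.

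Here we show that the identity of \cite{BW} is one marginal of an identity between random vectors, whose coordinates involve any number of disjoint paths, two boundary conditions, and a varying starting point. To our knowledge, even the law of the two-path point-to-line partition function had not been identified at positive temperature. The proof does not use the result of \cite{BW}, the geometric RSK correspondence or Whittaker functions.

\subsection{The log-gamma polymer}
We write $[n]=\{1,\dots,n\}$. The site $(i,j)$ lies in row $i$ and column $j$, and rows are counted upwards. Paths take steps $(1,0)$ and $(0,1)$. The following parametrization is that of \cite{BW}.

\begin{definition}\label{def:model}
Let $n\geq1$, $m\geq0$ and $N=n+m+1$. Let $\alpha_\circ$, $\ba=(\alpha_1,\dots,\alpha_n)$ and $\bb=(\beta_1,\dots,\beta_m)$ be real, with all $\alpha_i$, $\alpha_i+\alpha_\circ$ and $\alpha_i+\beta_k$ positive. Consider the trapezoid and the rectangle
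\[
\cT=\{(i,j): i\in[n],\ i\leq j\leq 2n+m+1-i\},\qquad \cR=[n]\times[N].
\]
The \emph{boundary} consists of the sites $o_1,\dots,o_n$, where $o_i=(i,i)$ in $\cT$ and $o_i=(i,1)$ in $\cR$. From left to right, give the columns the parameters
\[
(b_j)=(\alpha_1,\dots,\alpha_n,\bb,\alpha_n,\dots,\alpha_1)\ \text{ in }\cT,\qquad
(b_j)=(\alpha_\circ,\ba,\bb)\ \text{ in }\cR.
\]
Put $\theta_{i,j}=\alpha_i+\alpha_\circ$ on the boundary and $\theta_{i,j}=\alpha_i+b_j$ elsewhere. The weights are $W_{i,j}=1/g_{i,j}$, where the $g_{i,j}\sim\operatorname{Gamma}(\theta_{i,j})$ are independent.
\end{definition}

\begin{definition}\label{def:pf}
A \emph{$k$-family} is a collection of $k$ vertex-disjoint paths in the domain, ending as follows. In $\cT$, the paths end at any $k$ of the sites $t_i=(i,2n+m+1-i)$, $i\in[n]$. In $\cR$, they end at the top $k$ sites of the last column. The weight of a family is the product of the weights of its sites. For $j,k\in[n]$, let
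\begin{itemize}
\item $Z_k$ be the total weight of the $k$-families starting from $o_1,\dots,o_k$;
\item $Y_k$ be the total weight of the $k$-families that start from the right neighbours of $o_1,\dots,o_k$ and avoid the boundary;
\item $X_j$ be the total weight of the $1$-families that meet the boundary and start from $(1,j)$ in $\cT$, or from $(j,1)$ in $\cR$.
\end{itemize}
We set $Y_0=Z_0=1$, and indicate the domain by a superscript when necessary.
\end{definition}

In $\cR$ these are ordinary point-to-point partition functions. In $\cT$ they are point-to-line partition functions, and $m=0$ is the octant. In both domains $X_1=Z_1$, the variable $Z_n$ is the product of all weights, and $Y_n$ is the product of the non-boundary weights.

\subsection{A joint identity in distribution}

\begin{theorem}\label{main}
For all parameters as in Definition \ref{def:model},
\begin{equation}\label{eq:main}
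\big(X^{\cT}_k,\,Y^{\cT}_k,\,Z^{\cT}_k\big)_{1\leq k\leq n}\ \overset{(d)}{=}\ \big(X^{\cR}_k,\,Y^{\cR}_k,\,Z^{\cR}_k\big)_{1\leq k\leq n}.
\end{equation}
\end{theorem}

The marginal $Z_1^{\cT}\overset{(d)}{=}Z_1^{\cR}$ is \cite[Theorem 1.4]{BW}. The vector $(Z^{\cR}_k/Z^{\cR}_{k-1})_k$ is the geometric RSK shape of the rectangle, and by \cite{COSZ,OSZ} its law is the Whittaker measure displayed below. This gives an explicit density in the trapezoid.

\begin{corollary}
With the normalization of Whittaker functions used in \cite[Section 2.3]{BW}, the vector $(Z^{\cT}_k/Z^{\cT}_{k-1})_{1\leq k\leq n}$ has law
\[
\frac{1}{\prod_{(i,j)\in\cT}\Gamma(\theta_{i,j})}\,
\Psi^{\mathfrak{gl}_n}_{\alpha_\circ\sqcup\ba\sqcup\bb;1}(\boldsymbol x)\,
\Psi^{\mathfrak{gl}_n}_{\ba}(\boldsymbol x)\prod_{i=1}^n\frac{dx_i}{x_i}.
\]
\end{corollary}

\begin{remark}
At zero temperature and for $m=0$, the multi-path part of \eqref{eq:main} has antecedents in the identities for alternate rows of RSK shapes of symmetrized matrices in \cite[Section 7]{BR} and \cite{FR}. There, a free endpoint can be replaced by a reflection of the environment. This is not available at positive temperature, where $Z_k^{\cT}$ is a Pfaffian \cite{St} while $Z_k^{\cR}$ is a determinant. For a single $j$, the identity for $X_j$ is close to a combination of \cite{BW} with the shift invariance of \cite{Lou}.

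The same two domains appear in Proctor's theorem on plane partitions \cite{Pr}, and Johnson and Liu \cite{JL} constructed a birational map between their labelings. We do not use this map, and our proof is not bijective.
\end{remark}

We prove Theorem \ref{main} by comparing moments. Barraquand and Le Doussal \cite{BLD} predicted the one-point identity for the KPZ equation in this way, but there the moments do not determine the law. In our setting, $X_j/Z_n$, $Y_k/Y_n$ and $Z_k/Z_n$ are homogeneous polynomials in gamma variables. They become bounded after an independent factor is removed, so their joint moments suffice.

We do not compute these moments. We expand them over the eigenvalues of an averaged transfer matrix, and show that in both domains the coefficients are rational functions with the same symmetry, the same degree bound, and a common list of zeros. A count of zeros and poles shows that these properties determine the coefficients up to one constant.

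\subsection{Asymptotics}
Fix $m\geq0$ and $\theta,\theta_0>0$. Take $\alpha_i=\beta_k=\theta/2$ and $\alpha_\circ=\theta_0-\theta/2$, so that the weights have parameter $\theta_0$ on the boundary and $\theta$ elsewhere. Let $\psi$ be the digamma function and put
\[
\sigma=\big(-\psi''(\theta/2)\big)^{1/3},\qquad \ell=2\sigma^2/\psi'(\theta/2).
\]
For $x\geq0$ and $j=1+\lfloor \ell xn^{2/3}\rfloor$, define
\[
\mathcal X_n(x)=\frac{\log X^{\cT}_j+(2n-j)\psi(\theta/2)}{\sigma n^{1/3}},\qquad
\mathcal Y_{n,k}=\frac{\log (Y^{\cT}_k/Y^{\cT}_{k-1})+2n\psi(\theta/2)}{\sigma n^{1/3}}.
\]
Define $\mathcal Z_{n,k}$ like $\mathcal Y_{n,k}$, with $Z$ in place of $Y$. Let $\mathcal A_1>\mathcal A_2>\cdots$ be the stationary Airy line ensemble. Thus $\mathcal A_1$ is the Airy$_2$ process and $(\mathcal A_k(0))_k$ is the Airy point process.

\begin{theorem}\label{main2}
As $n\to\infty$, the following hold.
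\begin{enumerate}
\item If $\theta_0>\theta/2$, then, in the sense of finite-dimensional distributions,
\[
\Big((\mathcal X_n(x))_{x\geq0},\,(\mathcal Y_{n,k})_{k\geq1}\Big)\Longrightarrow
\Big((\mathcal A_1(x)-x^2)_{x\geq0},\,(\mathcal A_k(0))_{k\geq1}\Big).
\]
\item If $\theta_0\geq\theta$, then also $\mathcal Z_{n,k}-\mathcal Y_{n,k}\to0$ in probability for each $k$.
\end{enumerate}
\end{theorem}

The range $\theta_0>\theta/2$ is the whole unpinned phase, and the convergence of $\mathcal X_n(0)$ is the Tracy--Widom limit in \cite[Theorem 1.10]{BW}. We do not prove part (2) for $\theta/2<\theta_0<\theta$. Theorem \ref{main} reduces that case to a question in full space.

\subsection{Outline}
Section \ref{sec:prelim} contains the two tools, an exchange of parameters and the diagonalization of a transfer matrix. Section \ref{sec:moments} establishes the properties of the joint moments. Theorem \ref{main} is proved in Section \ref{sec:proof} and Theorem \ref{main2} in Section \ref{sec:asymp}.

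\section{Local moves and transfer matrices}\label{sec:prelim}
For $n=1$ the two models differ only in the order of their columns, so we assume $n\geq2$ from now on. We write $(x)_k=x(x+1)\cdots(x+k-1)$, which is the $k$-th moment of $\operatorname{Gamma}(x)$.

\subsection{Exchanging two parameters}
The first move below is the classical beta--gamma identity. The second is the transition map between Lusztig parametrizations in type $B_2$ \cite{BeZ}, and the action of such maps on gamma variables is due to Chhaibi \cite{Ch}. We include the short proofs.

\begin{lemma}\label{lem:moves}
Let $\theta,\delta>0$.
\begin{enumerate}
\item[(i)] Let $x,y,u$ be independent gamma variables with parameters $\theta,\theta+\delta,\delta$. Then
\[
x'=x+u,\qquad y'=\frac{xy}{x+u},\qquad u'=\frac{uy}{x+u}
\]
are independent gamma variables with parameters $\theta+\delta,\theta,\delta$.
\item[(ii)] Let $x,y,z,u$ be independent gamma variables with parameters $\theta,\theta+\delta,\theta+2\delta,\delta$. Put $P=xy+u(x+z)$ and $Q=x^2y+u(x+z)^2$. Then
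\[
x'=\frac QP,\qquad y'=\frac{P^2}{Q},\qquad z'=\frac{xyz}{P},\qquad u'=\frac{uyz^2}{Q}
\]
are independent gamma variables with parameters $\theta+2\delta,\theta+\delta,\theta,\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the variables $x+u$, $x/(x+u)$ and $y$ are independent, and the second is $\operatorname{Beta}(\theta,\delta)$. Splitting $y$ in this proportion gives $y'$ and $u'$.

For (ii), direct computation gives
\begin{equation}\label{eq:inv}
x'+z'=x+z,\qquad y'+u'=y+u,\qquad x'y'z'=xyz,\qquad x'^2y'u'=yz^2u,
\end{equation}
as well as $x'y'=P$ and $P':=z'y'+u'(x'+z')=yz$. Hence $(x,y,z,u)\mapsto(z',y',x',u')$ is an involution of $\mathbb R_{>0}^4$. By \eqref{eq:inv}, it preserves the function $(xyz)^\theta(yz^2u)^\delta e^{-x-y-z-u}$. It remains to show that its Jacobian in logarithmic coordinates is $\pm1$. The involution preserves the map $(x+z,\,y+u,\,\log xyz,\,\log yz^2u)$, whose Jacobian in these coordinates is $\pm(yz-P)$. At $(z',y',x',u')$ this Jacobian is $\pm(y'x'-P')=\pm(P-yz)$. The chain rule gives the claim where $P\neq yz$, and continuity gives it everywhere.
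\end{proof}

In move (i) we have $y'=y-u'$, $y'u=xu'$ and $x'u'=yu$. Therefore, for any vectors $A,A_+,B,B_+,C$,
\begin{align}
\begin{cases}xA=A_++B\\ yB=B_++C\end{cases}
&\Longrightarrow\quad
\begin{cases}x'A=A_++(B+uA)\\ y'(B+uA)=(B_++u'A_+)+C,\end{cases}\label{eq:ladder1}\\
\begin{cases}yA=A_++B\\ xB=B_++C\end{cases}
&\Longrightarrow\quad
\begin{cases}y'A=A_++(B-u'A)\\ x'(B-u'A)=(B_+-uA_+)+C.\end{cases}\label{eq:ladder2}
\end{align}

The next proposition is a Yang--Baxter type argument. See \cite{DZ} for parameter permutations in half-space with fixed endpoints.

\begin{proposition}\label{prop:swap}
Suppose that $\delta=\alpha_{i+1}-\alpha_i>0$, and let $u\sim\operatorname{Gamma}(\delta)$ be independent of $g$. In either domain there is an array $g'$, a function of $(g,u)$, with two properties. First, $g'$ is distributed as the model with $\alpha_i$ and $\alpha_{i+1}$ exchanged, where in $\cR$ they are exchanged only as row parameters. Second, its partition functions are
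\[
Y'_k=Y_k,\qquad Z'_k=Z_k,\qquad X'_j=X_j+\mathbf 1_{j=i+1}\,uX_i.
\]
\end{proposition}

\begin{proof}
We begin with $\cT$. For a site $\xi$, let $f(\xi)\in\mathbb R^n$ have as $l$-th coordinate the total weight of the paths from $\xi$ to $t_l$. Set $f=0$ outside $\cT$. Then $f$ is the unique solution of
\begin{equation}\label{eq:rec}
g_\xi f(\xi)=f(\xi+(0,1))+f(\xi+(1,0))\quad(\xi\neq t_1,\dots,t_n),\qquad g_{t_l}f(t_l)=e_l,
\end{equation}
where $(e_l)$ is the standard basis. Define $f^\circ$ in the same way from the paths that avoid the boundary. It vanishes on the boundary and solves \eqref{eq:rec} at the other sites. Let $\Omega$ be the linear form on the exterior algebra with $\Omega(e_{l_1}\wedge\dots\wedge e_{l_k})=1$ whenever $l_1<\dots<l_k$. By the Lindstr\"om--Gessel--Viennot lemma,
\begin{equation}\label{eq:LGV}
Z_k=\Omega\Big(\bigwedge_{l=1}^k f(l,l)\Big),\quad
Y_k=\Omega\Big(\bigwedge_{l=1}^k f^\circ(l,l+1)\Big),\quad
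X_j=\Omega\big(f(1,j)-f^\circ(1,j)\big).
\end{equation}

Put $h=2n+m-i$, so that $t_{i+1}=(i+1,h)$ and $t_i=(i,h+1)$, and put $u_1=u$. Perform the following moves in order. Each defines $g'$ at the sites involved, and its last output is passed to the next move.
\begin{enumerate}
\item For $l=1,\dots,i-1$, apply (i) to $(g_{l,i},g_{l,i+1},u_l)$, with last output $u_{l+1}$.
\item Apply (i) to $(g_{i,i},g_{i+1,i+1},u_i)$, with last output $v_{i+2}$.
\item For $j=i+2,\dots,h-1$, apply (i) to $(g_{i,j},g_{i+1,j},v_j)$, with last output $v_{j+1}$.
\item Apply (ii) to $(g_{i,h+1},g_{i,h},g_{i+1,h},v_h)$, with last output $w_i$.
\item For $l=i-1,\dots,1$, apply (i) to $(g_{l,h+1},g_{l,h},w_{l+1})$, with last output $w_l$.
\end{enumerate}
Set $g'=g$ elsewhere. By Lemma \ref{lem:moves}, $g'$ has the required law. Let $\tilde f$ agree with $f$, except that
\begin{align*}
\tilde f(l,i+1)&=f(l,i+1)+u_lf(l,i)&&(l\leq i),\\
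\tilde f(i+1,i+1)&=f(i+1,i+1)+u_i\,g_{i,i+1}f(i,i),\\
\tilde f(i+1,j)&=f(i+1,j)+v_jf(i,j)&&(i+2\leq j\leq h),\\
\tilde f(l,h+1)&=f(l,h+1)-w_lf(l,h)&&(l\leq i).
\end{align*}
Define $\tilde f^\circ$ from $f^\circ$ by the same formulas. It still vanishes on the boundary.

We check that $\tilde f$ satisfies the first equation in \eqref{eq:rec} with weights $g'$. At the sites of steps (1) and (3) this is \eqref{eq:ladder1}, and at those of step (5) it is \eqref{eq:ladder2}. At $(i,i)$ and $(i,i+1)$ it is immediate from the definitions. At $(i,h)$ it follows from $g'_{i,h}=g_{i,h}+v_h-w_i$. At $(i+1,i+1)$, writing $v=v_{i+2}$, we have
\begin{align*}
g'_{i+1,i+1}\tilde f(i+1,i+1)&=(g_{i+1,i+1}-v)f(i+1,i+1)+v\,g_{i,i}\,g_{i,i+1}f(i,i)\\
&=f(i+1,i+2)+vf(i,i+2).
\end{align*}
No other equation is affected, apart from those at $t_i$ and $t_{i+1}$. The same verification applies to $\tilde f^\circ$ at the non-boundary sites.

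Write $x,y,z$ for the first three inputs of step (4), and $A=f(i,h)=(e_i/x+e_{i+1}/z)/y$. The equations at $t_i$ and $t_{i+1}$ hold for $\tilde f$ and $\tilde f^\circ$ with $e_i$ and $e_{i+1}$ replaced by
\[
\tilde e_{i+1}=z'(e_{i+1}/z+v_hA),\qquad \tilde e_i=x'(y'A-\tilde e_{i+1}/z').
\]
We have $\Omega(\tilde e_{i+1})=z'P/(xyz)=1$. By \eqref{eq:inv}, $\Omega(A)=(x'+z')/(x'y'z')$, so $\Omega(\tilde e_i)=1$. Moreover $\tilde e_i\wedge\tilde e_{i+1}=\frac{x'y'z'}{xyz}\,e_i\wedge e_{i+1}=e_i\wedge e_{i+1}$. Since the indices $i$ and $i+1$ are adjacent, this change of basis preserves $\Omega$. Hence the partition functions of $g'$ are given by \eqref{eq:LGV} with $\tilde f$ and $\tilde f^\circ$ in place of $f$ and $f^\circ$. In each wedge product, the only change is that a multiple of the $i$-th factor is added to the $(i+1)$-st. Thus $Y_k$ and $Z_k$ are unchanged. The formula for $X'_j$ follows from $u_1=u$.

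In $\cR$, apply step (3) to all columns, starting from $v_1=u$. Here $f$ solves the recursion with $f(l,N+1)=e_l$, and in degree $k$ the form $\Omega$ takes the coefficient of $e_{n-k+1}\wedge\dots\wedge e_n$. The partition functions are read from $f$ in columns $1$ and $2$. The change of basis is $\tilde e_{i+1}=e_{i+1}+v_{N+1}e_i$, which preserves $\Omega$. We conclude in the same way.
\end{proof}

\subsection{Transfer matrices}\label{sec:transfer}
Let $S$ be the $n\times n$ matrix with ones at the positions $(i+1,i)$ and zeros elsewhere. As in \cite{NY}, we encode a column by the bidiagonal matrix $B=\operatorname{diag}(g_1,\dots,g_n)+S$.

Let $I,K\subset[n]$ have equal size. Consider disjoint paths that enter the column from the left in the rows outside $I$, and leave it to the right in the rows outside $K$. There is at most one such configuration. It exists exactly when $K$ is obtained from $I$ by lowering some elements by one, and the elements not lowered are the unvisited sites. So the minor $\det B_{I,K}$ is the product of the $g_i$ over the unvisited sites, and it is zero if there is no configuration.

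Fix $p_1,\dots,p_r\in[n-1]$. A \emph{state} is a sequence $\bI=(I_1,\dots,I_r)$ of subsets of $[n]$ with $|I_a|=p_a$. Its \emph{type} is the vector with coordinates $(\ty\bI)_i=\#\{a:i\in I_a\}$. Write $\bI\to\bK$ if the state $\bK$ arises by lowering one element of one $I_a$ by one. For $\mu\in\mathbb Z^n$ put
\[
s_i(\mu)=\mu_1+\dots+\mu_i,\qquad|\mu|=s_n(\mu).
\]
Write $\mu\preceq\mu'$ if $s_i(\mu)\leq s_i(\mu')$ for all $i$. The type increases strictly along each arrow.

Define $\rho(B)(\bI,\bK)=\prod_a\det B_{I_a,K_a}$. By the Cauchy--Binet formula, $\rho$ is multiplicative on $n\times n$ matrices. The averaged transfer matrix is
\[
\sB(b)=\mathbb E\,\rho(B),\qquad g_i\sim\operatorname{Gamma}(\alpha_i+b)\text{ independent}.
\]
Its entries are polynomials in $\ba$ and $b$, which we now regard as indeterminates. For a type $\mu$, set
\[
\chi_\mu(b)=\prod_{i=1}^n(\alpha_i+b)_{\mu_i},\qquad
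E_\mu=\sum_{i=1}^n\Big(\alpha_i\mu_i+\binom{\mu_i}{2}\Big),
\]
and
\begin{equation}\label{eq:Pi}
\Pi_\mu(\bI,\bK)=\sum_{\bI=\bI^0\to\dots\to\bI^t=\bK}\ \prod_{s:\ \ty\bI^s\neq\mu}\frac1{E_\mu-E_{\ty\bI^s}}.
\end{equation}
The sum runs over the chains, of any length $t\geq0$, that contain a state of type $\mu$. In particular,
\begin{equation}\label{eq:tri}
\Pi_\mu(\bI,\bK)\neq0\quad\Longrightarrow\quad\ty\bI\preceq\mu\preceq\ty\bK.
\end{equation}

\begin{lemma}\label{lem:diag}
We have $\sum_\mu\Pi_\mu=1$, $\Pi_\mu\Pi_{\mu'}=\mathbf 1_{\mu=\mu'}\Pi_\mu$ and $\sB(b)=\sum_\mu\chi_\mu(b)\Pi_\mu$.
\end{lemma}

\begin{proof}
Let $\mathsf E$ be diagonal with entries $E_{\ty\bI}$, let $\mathsf S(\bI,\bK)=\mathbf 1_{\bI\to\bK}$, and put $\mathsf H=\mathsf E+\mathsf S$. This is a multi-path version of the semi-discrete delta Bose gas of \cite{BC}. Expand $(z-\mathsf H)^{-1}$ as a finite series in $\mathsf S$. The types along a chain are distinct, so all poles are simple, and the residue at $E_\mu$ is \eqref{eq:Pi}. Thus $\mathsf H$ is diagonalizable over $\mathbb R(\ba)$, with spectral projections $\Pi_\mu$.

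We claim that $\mathsf H$ commutes with $\sB=\sB(b)$. Since $\mathsf S=\frac{d}{dt}\rho(e^{tS})|_{t=0}$, we have
\[
[\mathsf S,\rho(B)]=\frac{d}{dt}\rho(B+t[S,B])\Big|_{t=0}.
\]
The only nonzero entries of $[S,B]$ are $g_i-g_{i+1}$, at the positions $(i+1,i)$. Suppose that $\bK$ arises from $\bI$ by keeping $a_i$ elements at $i$ and lowering $d_i$ elements from $i+1$ to $i$, with $d_0=d_n=0$. For other pairs of states, the entries of both $[\mathsf S,\sB]$ and $[\mathsf E,\sB]$ vanish. We get
\begin{align*}
[\mathsf S,\sB](\bI,\bK)&=\mathbb E\Big[\sum_id_i(g_i-g_{i+1})\prod_lg_l^{a_l}\Big]\\
&=\sum_id_i(\alpha_i+a_i-\alpha_{i+1}-a_{i+1})\ \sB(\bI,\bK).
\end{align*}
Since $(\ty\bI)_i=a_i+d_{i-1}$ and $(\ty\bK)_i=a_i+d_i$, the last sum equals $E_{\ty\bK}-E_{\ty\bI}$. So this entry cancels that of $[\mathsf E,\sB]$, which proves the claim.

Let $\varphi=\Pi_\mu\varphi$. By \eqref{eq:tri}, the vector $\varphi$ is supported on types $\preceq\mu$ and is determined by its coordinates of type $\mu$. The vector $\sB\varphi$ also lies in the range of $\Pi_\mu$. Its coordinates of type $\mu$ are those of $\chi_\mu(b)\varphi$, because the off-diagonal entries of $\sB$ raise the type strictly. Hence $\sB\varphi=\chi_\mu(b)\varphi$.
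\end{proof}

\begin{lemma}\label{lem:collide}
Let $\mu\neq\mu'$ be types, and let $q$ be a nonconstant polynomial in $\ba,\alpha_\circ$ that divides $\chi_\mu(b)-\chi_{\mu'}(b)$. Then $\mu$ and $\mu'$ differ in exactly two coordinates $i,j$, and $q$ is proportional to $\alpha_i-\alpha_j-s$ for an integer $s$.
\end{lemma}

\begin{proof}
The coefficient of $b^{|\mu|-1}$ in the difference is $E_\mu-E_{\mu'}$, which has degree one. So $q$ is proportional to it. We have
\[
\frac{\chi_\mu(b+1)}{\chi_\mu(b)}=\prod_l\frac{\alpha_l+\mu_l+b}{\alpha_l+b}.
\]
Therefore the multisets $\{\alpha_l+\mu_l\}$ and $\{\alpha_l+\mu'_l\}$ coincide on the hyperplane $q=0$. Choose $i$ with $\mu_i\neq\mu'_i$. Then $q$ divides $\prod_j(\alpha_i+\mu_i-\alpha_j-\mu'_j)$, so it is proportional to a factor with $j\neq i$. The linear part of $E_\mu-E_{\mu'}$ is $\sum_l(\mu_l-\mu'_l)\alpha_l$, so $\mu$ and $\mu'$ differ exactly at $i$ and $j$.
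\end{proof}

Let $\cO$ be the ring obtained from $\mathbb R[\ba,\alpha_\circ]$ by inverting all $\alpha_i-\alpha_j-s$ with $i\neq j$ and $s\in\mathbb Z$. It is a unique factorization domain. By Lemma \ref{lem:diag},
\[
\Pi_\mu\prod_{\mu'\neq\mu}\big(\chi_\mu(b)-\chi_{\mu'}(b)\big)=\prod_{\mu'\neq\mu}\big(\sB(b)-\chi_{\mu'}(b)\big).
\]
The right side has polynomial entries, so Lemma \ref{lem:collide} shows that the entries of $\Pi_\mu$ belong to $\cO$. The \emph{degree} of a rational function is the total degree of its numerator minus that of its denominator.

\section{Joint moments of the partition functions}\label{sec:moments}

\subsection{Spectral expansion}
Fix a product of $r\geq1$ factors, repetitions allowed, each of the form
\begin{equation}\label{eq:replicas}
X_j/Z_n\quad(j\in[n]),\qquad Y_k/Y_n\quad\text{or}\quad Z_k/Z_n\quad(k\in[n-1]).
\end{equation}
We call the factors $X$-, $Y$- and $Z$-\emph{replicas}. Each replica is a sum, over families of paths, of the product of $g_\xi$ over the unvisited sites $\xi$. For a $Y$-replica, boundary sites are left out of this product.

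Let $k_a$ be the number of paths of replica $a$, and use Section \ref{sec:transfer} with $p_a=n-k_a$. A superscript $X$ marks the same objects built from the $X$-replicas alone. If there are no $X$-replicas, they have a single empty state, of type $0$.

Give each path a \emph{label}: the index $j$ for an $X$-replica, and the starting row otherwise. We let the labels $j_a$ of the $X$-replicas vary, and record them in the state $\bJ=([n]\setminus\{j_a\})_a$. Let $\bJ^0$ be the state with all $j_a=1$, and let $\nu^0$ be its type. Let $\eta^0$ be the sum of the indicator vectors of $\{k_a+1,\dots,n\}$ over the $Y$- and $Z$-replicas, and let $\zeta$ be the same sum over the $Z$-replicas. Put
\begin{equation}\label{eq:d}
\mu^0=\nu^0+\eta^0,\qquad d=\sum_{a=1}^rp_a^2+|\nu^0|+|\zeta|.
\end{equation}

Denote the expectation of our product by $\mathcal M(\bJ)$. It can be computed column by column. By Lemma \ref{lem:diag} the matrices $\sB(b)$ commute, so in $\cR$ it does not depend on the order of the columns $2,\dots,N$. For moment computations we put them in the order $\bb,\alpha_n,\dots,\alpha_1$.

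Each domain now has three parts: a \emph{left block} (the first $n$ columns of $\cT$, or the first column of $\cR$), the $m$ columns with parameters $\bb$, and a \emph{right block} of $n$ columns. By independence,
\begin{equation}\label{eq:LBF}
\mathcal M=L\,\sB(\beta_1)\cdots\sB(\beta_m)\,F.
\end{equation}
Here $L(\bJ,\bI)$ is the expected contribution of the left block when replica $a$ leaves it in the rows outside $I_a$. In $\cR$, a $Y$-replica is understood to leave it in the rows $1,\dots,k_a$. Likewise, $F(\bK)$ is the expected contribution of the right block when replica $a$ enters it in the rows outside $K_a$. The entries of $L$ and $F$ are polynomials in $\ba,\alpha_\circ$ and do not depend on $m$ or $\bb$.

For a type $\nu$ of the $X$-replicas and a type $\mu$ of all the replicas, define
\begin{equation}\label{eq:c}
c_{\nu,\mu}=\big(\Pi^X_\nu L\,\Pi_\mu F\big)(\bJ^0)\in\cO.
\end{equation}

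\begin{definition}\label{def:adm}
A collection $(c_{\nu,\mu})$ of elements of $\cO$ is \emph{admissible} if it has the following properties, where divisibility is meant in $\cO$.
\begin{enumerate}
\item[(a)] For all $l,m\geq0$, the sum $M_{l,m}=\sum_{\nu,\mu}c_{\nu,\mu}\,\chi_\nu(\gamma)^l\chi_\mu(b)^m$ is a polynomial in $\ba,\alpha_\circ,\gamma,b$.
\item[(b)] $c_{w\nu,w\mu}(w\ba,\alpha_\circ)=c_{\nu,\mu}(\ba,\alpha_\circ)$ for every permutation $w$ of $[n]$.
\item[(c)] $\deg c_{\nu,\mu}\leq d$.
\item[(d)] $c_{\nu,\mu}$ is divisible by $\prod_{i,j=1}^n(\alpha_i+\alpha_j)_{\mu_i}$.
\item[(e)] Put $\kappa_i=s_i(\mu-\nu-\eta^0)$, so that $\kappa_0=\kappa_n=0$. Then $c_{\nu,\mu}=0$ unless all $\kappa_i\geq0$, and $c_{\nu,\mu}$ is divisible by $\prod_{i=1}^n(\alpha_i+\alpha_\circ)_{\max(\nu_i+\zeta_i-\kappa_{i-1},\,0)}$.
\end{enumerate}
\end{definition}

A single coefficient can be recovered from the sums $M_{l,m}$. Fix $(\nu,\mu)$. Let $\mathcal N$ be the set of $\nu'\neq\nu$ such that $c_{\nu',\mu'}\neq0$ for some $\mu'$. Let $\mathcal N'$ be the set of $\mu'\neq\mu$ such that $c_{\nu,\mu'}\neq0$. Let $a_{l,m}$ be the coefficient of $s^lt^m$ in $\prod_{\nu'\in\mathcal N}(s-\chi_{\nu'}(\gamma))\prod_{\mu'\in\mathcal N'}(t-\chi_{\mu'}(b))$. Then, for any collection $c$,
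\begin{equation}\label{eq:isolate}
c_{\nu,\mu}\prod_{\nu'\in\mathcal N}\big(\chi_\nu(\gamma)-\chi_{\nu'}(\gamma)\big)\prod_{\mu'\in\mathcal N'}\big(\chi_\mu(b)-\chi_{\mu'}(b)\big)=\sum_{l,m}a_{l,m}M_{l,m}.
\end{equation}
In particular, if all $M_{l,m}$ vanish then $c=0$.

\subsection{Admissibility}

\begin{proposition}\label{prop:adm}
In both domains, the collection \eqref{eq:c} is admissible.
\end{proposition}

\begin{proof}
\emph{Property (a).} By Lemma \ref{lem:diag}, $M_{l,m}=\big(\sB^X(\gamma)^lL\,\sB(b)^mF\big)(\bJ^0)$, which is a polynomial.

\smallskip
\emph{Property (b).} We interpret $M_{l,m}$ as a moment. Take all $\beta_k=b$, and introduce an independent $n\times l$ array with parameter $\alpha_i+\gamma$ in row $i$. Let $U_j$ be its partition function from $(1,1)$ to $(j,l)$, with $U_j=\mathbf 1_{j=1}$ if $l=0$. Let $G$ be the product of its gamma variables. Then $M_{l,m}$ is the expectation of our product after each $X$-replica is replaced by $G\sum_jU_jX_j/Z_n$.

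Suppose that $\delta=\alpha_{i+1}-\alpha_i>0$. Starting from an independent $\operatorname{Gamma}(\delta)$ variable, run step (3) of the proof of Proposition \ref{prop:swap} through the extra array. The last output $u$ is independent of the new extra array. Use it as the input of Proposition \ref{prop:swap}. These moves preserve $G$, all $Y_k$ and all $Z_k$. They also preserve $\sum_jU_jX_j$, by \eqref{eq:ladder1} applied to the scalar recursion in the extra array with terminal values $X_j$.

Hence the polynomial $M_{l,m}$ is invariant under $\alpha_i\leftrightarrow\alpha_{i+1}$ on a nonempty open set, and so identically. In $\cR$ we use here that the order of the columns is irrelevant. Since the $M_{l,m}$ determine $c$, property (b) follows.

\smallskip
\emph{Property (c).} Count the unvisited sites in the interpretation above. In both domains, replica $a$ is homogeneous in the gamma variables of degree
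\[
p_a(p_a+m+1+l),\qquad p_a(p_a+m),\qquad p_a(p_a+m+1),
\]
according as it is an $X$-, $Y$- or $Z$-replica. Therefore $\deg M_{l,m}\leq d+l|\nu^0|+m|\mu^0|$. In \eqref{eq:isolate}, the right side has degree at most $d+|\mathcal N||\nu^0|+|\mathcal N'||\mu^0|$. The factors on the left have degrees exactly $|\nu^0|$ and $|\mu^0|$, because the top-degree part $\prod_i(\alpha_i+b)^{\mu_i}$ of $\chi_\mu(b)$ determines $\mu$. This gives (c).

\smallskip
\emph{Property (d).} In $\cR$, the vector $F$ is $\sB(\alpha_n)\cdots\sB(\alpha_1)$ applied to a basis vector. So (d) follows from Lemma \ref{lem:diag}.

In $\cT$, the first two columns of the right block have the sites $t_n$ and $t_{n-1}$ on top. Complete the second column by a site $\xi^*$, to the right of $t_n$ and above $t_{n-1}$. Extend each family as follows.
\begin{itemize}
\item If exactly one of $t_{n-1},t_n$ is an endpoint, continue that path through $\xi^*$ and let it leave in row $n$.
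\item If both are endpoints, do this for the path ending at $t_n$, and let the other path leave in row $n-1$.
\item If neither is an endpoint, do nothing.
\end{itemize}
This is a bijection onto the configurations in the completed domain in which no path leaves the second column in row $n-1$ unless another leaves it in row $n$. It does not change which of the original sites are visited. Put
\[
\omega(\bK)=\#\{a:\{n-1,n\}\subset K_a\}.
\]
If $\bK$ is the state after the second column, exactly $\omega(\bK)$ replicas miss $\xi^*$. So $\xi^*$ contributes the factor $(\alpha_{n-1}+\alpha_n)_{\omega(\bK)}$ to $\sB(\alpha_{n-1})$, and this factor has to be removed. We obtain
\[
F=\sB(\alpha_n)\sB(\alpha_{n-1})F^*,\qquad F^*(\bK)=\frac{F'(\bK)}{(\alpha_{n-1}+\alpha_n)_{\omega(\bK)}}.
\]
Here the polynomial $F'(\bK)$ is the expected contribution of the remaining columns, set to zero if some $K_a$ contains $n$ but not $n-1$. Consequently
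\[
(L\,\Pi_\mu F)(\bJ)=\chi_\mu(\alpha_n)\chi_\mu(\alpha_{n-1})\sum_{\bI,\bK}\frac{L(\bJ,\bI)}{(\alpha_{n-1}+\alpha_n)_{\omega(\bK)}}\,\Pi_\mu(\bI,\bK)F'(\bK).
\]

The left block cancels the denominators. Indeed, a replica that leaves the left block in neither of the rows $n-1,n$ misses the site $(n-1,n)$, whose parameter is $\alpha_{n-1}+\alpha_n$. So $L(\bJ,\bI)$ is divisible by $(\alpha_{n-1}+\alpha_n)_{\omega(\bI)}$. Moreover $\omega$ cannot increase along an arrow, so $\omega(\bI)\geq\omega(\bK)$ whenever $\Pi_\mu(\bI,\bK)\neq0$.

It follows that $\chi_\mu(\alpha_n)\chi_\mu(\alpha_{n-1})$ divides $c_{\nu,\mu}$. In particular, so do $(2\alpha_n)_{\mu_n}$ and $(\alpha_{n-1}+\alpha_n)_{\mu_{n-1}}(\alpha_{n-1}+\alpha_n)_{\mu_n}$. By (b), the same holds for $(2\alpha_i)_{\mu_i}$ for every $i$, and for $(\alpha_i+\alpha_j)_{\mu_i}(\alpha_i+\alpha_j)_{\mu_j}$ for every $i<j$. These polynomials are pairwise coprime, which proves (d).

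\smallskip
\emph{Property (e).} A path with label $j$ visits no $o_i$ with $i<j$, and it leaves the left block in a row $\geq j$. For an $X$-replica in $\cT$, the second assertion holds because the path must meet the boundary.

Consider a nonzero term $\Pi^X_\nu(\bJ^0,\bJ)L(\bJ,\bI)\Pi_\mu(\bI,\bK)F(\bK)$ of \eqref{eq:c}, and put
\[
\kappa'_i=s_i(\ty\bJ-\nu),\qquad\kappa''_i=s_i(\ty\bI-\ty\bJ-\eta^0).
\]
By \eqref{eq:tri}, we have $\kappa'_i\geq0$ and $\kappa'_i+\kappa''_i\leq\kappa_i$. The number $\kappa''_i$ counts the paths with label $\leq i$ that leave the left block in a row $>i$. Hence $\kappa_i\geq0$.

The number of $X$- and $Z$-replicas with no path labelled $i$ is
\[
(\ty\bJ)_i+\zeta_i=\nu_i+\zeta_i+\kappa'_i-\kappa'_{i-1}.
\]
Such a replica can visit $o_i$ only by a path with label $<i$ that leaves in a row $\geq i$. So at most $\kappa''_{i-1}$ of them visit $o_i$. Thus, in every configuration contributing to $L(\bJ,\bI)$, the exponent of $g_{o_i}$ is at least $\nu_i+\zeta_i-\kappa_{i-1}$. Taking expectations gives (e).
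\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
We first show that Definition \ref{def:adm} leaves only one free constant. The strategy of choosing an extreme coefficient and comparing its forced zeros with its degree is modelled on the Gordon filtration argument for shuffle algebras, see \cite{FHHSY}.

\begin{proposition}\label{prop:rigid}
The real vector space of admissible collections has dimension at most one.
\end{proposition}

\begin{proof}
For $\lambda\in\mathbb Z^n$, let $\|\lambda\|$ be the Euclidean norm and put $\langle\lambda\rangle=\sum_{i<j}|\lambda_i-\lambda_j|$. Call $\lambda'\in\mathbb Z^n$ a \emph{neighbour} of $\lambda$ if it has the same sum, differs from $\lambda$ in exactly two coordinates, and satisfies $\|\lambda'\|\leq\|\lambda\|$. Since
\[
\|\lambda-t(e_i-e_j)\|^2-\|\lambda\|^2=2t\big(t-(\lambda_i-\lambda_j)\big),
\]
the vector $\lambda$ has exactly $\langle\lambda\rangle$ neighbours.

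Let $c\neq0$ be admissible. Among the pairs with $c_{\nu,\mu}\neq0$, call $(\nu,\mu)$ \emph{extreme} if $\|\nu\|$ is maximal and, for this $\nu$, the norm $\|\mu-\nu\|$ is maximal. By (b), the set of extreme pairs is stable under simultaneous permutations. Take an extreme pair for which $\eta=\mu-\nu$ is nondecreasing, and write $c_{\nu,\mu}=P/Q$ in lowest terms.

By (a), the polynomial $Q$ divides the product of differences on the left of \eqref{eq:isolate}. By Lemma \ref{lem:collide} and extremality, a difference can share a factor with $Q$ only if $\nu'$ is a neighbour of $\nu$, or $\mu'-\nu$ is a neighbour of $\eta$. Each such difference contributes at most one linear factor. Therefore
\begin{equation}\label{eq:degQ}
\deg Q\leq\langle\nu\rangle+\langle\eta\rangle,
\end{equation}
and equality forces $c_{\nu,\nu+\eta'}\neq0$ for every neighbour $\eta'$ of $\eta$.

Let $D$ be the product of the polynomials in (d) and (e). They are coprime, and none of their linear factors is invertible in $\cO$. So $D$ divides $P$, and
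\begin{equation}\label{eq:degP}
\deg P\geq\deg D\geq n|\mu^0|+|\nu^0|+|\zeta|-\sum_i\kappa_i.
\end{equation}

For nondecreasing $\lambda$ we have $\langle\lambda\rangle=\sum_i(2i-n-1)\lambda_i$. This applies to $\eta$, $\eta^0$ and $\nu^0$, and gives
\[
\langle\eta\rangle=\langle\eta^0\rangle-2\sum_i\kappa_i,\qquad
\langle\nu^0\rangle+\langle\eta^0\rangle=\sum_ap_a(n-p_a).
\]
The type $\nu$ is a sum of indicator vectors of sets $[n]\setminus\{j_a\}$. By the triangle inequality $\langle\nu\rangle\leq\langle\nu^0\rangle$. Equality holds only if all $j_a$ coincide, that is, only if $\nu$ is a permutation of $\nu^0$. Combining these facts with \eqref{eq:d}, \eqref{eq:degQ} and \eqref{eq:degP}, we find
\[
\deg c_{\nu,\mu}\geq d+\sum_i\kappa_i+\big(\langle\nu^0\rangle-\langle\nu\rangle\big).
\]
All $\kappa_i$ are nonnegative by (e). So (c) forces equality throughout. Thus $\eta=\eta^0$, the vector $\nu$ is a permutation of $\nu^0$, equality holds in \eqref{eq:degQ}, and $P$ is a nonzero constant multiple of $D$.

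By (b), every extreme pair $(\nu,\nu+\eta)$ therefore has these properties: $\nu$ is a permutation of $\nu^0$, $\eta$ is a permutation of $\eta^0$, and $c_{\nu,\nu+\eta'}\neq0$ for all neighbours $\eta'$ of $\eta$. Choose an extreme pair with $\nu=\nu^0$. Any transposition that changes $\eta$ produces a neighbour of the same norm, and so another extreme pair. It follows that $(\nu^0,\mu^0)$ is extreme, and the numerator of $c_{\nu^0,\mu^0}$ is a nonzero constant multiple of the corresponding $D$.

Fix a point where $\alpha_\circ$ and all $\alpha_i$ are positive and no $\alpha_i-\alpha_j$, $i\neq j$, is an integer. The polynomial $D$ is positive there. So evaluation of $c_{\nu^0,\mu^0}$ at this point is an injective linear form on admissible collections.
\end{proof}

\begin{proposition}\label{prop:equal}
The collections \eqref{eq:c} of $\cT$ and $\cR$ are equal.
\end{proposition}

\begin{proof}
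By Propositions \ref{prop:adm} and \ref{prop:rigid}, it suffices to show that $M_{0,0}$ has the same nonzero leading coefficient in both domains. We order monomials by total degree, and then lexicographically with $\alpha_1>\dots>\alpha_n>\alpha_\circ$. The top-degree part of $M_{0,0}$ is obtained by substituting $g_\xi=\theta_\xi$ in each replica. Since $X_1=Z_1$, it is enough to prove that for $m=0$ this substitution turns $Y_k/Y_n$ and $Z_k/Z_n$ into polynomials with leading coefficient $2^{n-k}$.

We use induction on $n\geq k$. For $n=k$ both ratios equal $1$. Let $n>k$, and let $\mathcal H$ be the set of sites whose parameter involves $\alpha_1$. It is the first row of $\cT$, or the first row together with the last column of $\cR$. Its complement is the domain of the same kind for $\alpha_2,\dots,\alpha_n$.

Put $\varepsilon=0$ for $Z_k$ and $\varepsilon=1$ for $Y_k$. Disjointness forces the lowest path to follow the first row up to column $2k+\varepsilon$ in $\cT$, or column $k+\varepsilon$ in $\cR$. In $\cR$, the top $k$ sites of the last column are also visited. The highest power of $\alpha_1$ comes from the families that visit no further site of $\mathcal H$.

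In such a family the lowest path steps up at the column just named. This forces all $k$ paths to step up from that antidiagonal, onto the sites through which every $k$-family of the smaller domain must pass. In $\cR$, the paths also enter their endpoints from the left. These families are therefore in bijection with the $k$-families of the smaller domain, with the same unvisited sites outside $\mathcal H$. Among their unvisited sites in $\mathcal H$, exactly one has parameter $2\alpha_1$, and in the other parameters $\alpha_1$ has coefficient $1$. So the leading coefficient is twice that of the smaller domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the moments agree.} Let $\Delta=\mathcal M^{\cT}-\mathcal M^{\cR}$. By \eqref{eq:LBF}, Lemma \ref{lem:diag} and Proposition \ref{prop:equal}, we have $(\Pi^X_\nu\Delta)(\bJ^0)=0$ for every $\nu$. The value $\Delta(\bJ)$ depends only on the multiset of labels $j_a$, hence only on the type of $\bJ$. Denote it by $\Delta_{\ty\bJ}$.

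Suppose that $\Delta\neq0$, and choose $\nu$ maximal for $\preceq$ with $\Delta_\nu\neq0$. By \eqref{eq:tri},
\[
0=\Delta_\nu\sum_{\ty\bJ=\nu}\Pi^X_\nu(\bJ^0,\bJ).
\]
Every $\bJ$ can be reached from $\bJ^0$ by arrows. The denominators in \eqref{eq:Pi} that occur here are
\[
E_\nu-E_{\nu'}=\sum_{i<n}(\alpha_i-\alpha_{i+1})\,s_i(\nu-\nu')+\text{constant},\qquad\nu'\prec\nu.
\]
They are positive when all $\alpha_i-\alpha_{i+1}$ are large. So the sum over $\bJ$ is a nonzero rational function, a contradiction. Thus all joint moments of the variables \eqref{eq:replicas} agree in the two domains, for all parameters.

\smallskip
\emph{Step 2: two more variables.} The ratio $Y_n/Z_n$ is the product of the $g_\xi$ on the boundary, and $1/Y_n$ is the product of the other $g_\xi$. Insert a factor $(Y_n/Z_n)^s(1/Y_n)^t$, with integers $s,t\geq0$, into one of the moments above. This multiplies it by $\prod_{\xi}(\theta_\xi)_s\prod_{\xi'}(\theta_{\xi'})_t$, where $\xi$ runs over the boundary and $\xi'$ over the other sites. It also changes the parameters to
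\[
\alpha_i+t/2,\qquad\beta_k+t/2,\qquad\alpha_\circ+s-t/2.
\]
The two domains have the same multiset of boundary parameters and the same multiset of other parameters. By Step 1, all joint moments of the variables \eqref{eq:replicas}, $Y_n/Z_n$ and $1/Y_n$ agree.

\smallskip
\emph{Step 3: the laws agree.} List these variables as $V_1(g),\dots,V_{3n}(g)$. They are homogeneous polynomials whose degrees do not depend on the domain. Let $\Sigma=\sum_\xi g_\xi$. This gamma variable has the same parameter in both domains, and it is independent of $g/\Sigma$. We have
\[
V_i(g)=\Sigma^{\deg V_i}\,V_i(g/\Sigma).
\]
Hence the joint moments of the $V_i(g/\Sigma)$ agree in the two domains. These variables are bounded, so their joint laws agree. By the independence of $\Sigma$, the joint laws of the $V_i(g)$ agree too. Finally, $(X_k,Y_k,Z_k)_k$ is the same function of the $V_i(g)$ in both domains.
\end{proof}

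\section{Asymptotic results for point-to-line free energies}\label{sec:asymp}
We use two results in full space. In a single i.i.d.\ array of inverse-gamma weights with parameter $\theta$, let $\tau_k(n',N')$ be the total weight of $k$ disjoint paths from $(1,1),\dots,(k,1)$ to $(n'-k+1,N'),\dots,(n',N')$. Put $\tau_0=1$.

\begin{proposition}[{\cite[Corollary 25.2]{AH}}, for the line ensemble of {\cite{DW}}]\label{prop:AH}
As $N'\to\infty$ through even integers, the functions
\[
(k,x)\longmapsto\frac{1}{\sigma N'^{1/3}}\Big(\log\frac{\tau_k(N'-t,N')}{\tau_{k-1}(N'-t,N')}+(2N'-t)\psi(\theta/2)\Big),\qquad t=\ell xN'^{2/3},
\]
interpolated linearly between integer $t$, converge in law to $\mathcal A_k(x)-x^2$, uniformly on compact sets.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.10(1) and Section 5.1]{BW}}, based on {\cite{BCDi}}]\label{prop:GUE}
Let $Z$ be the point-to-point partition function of an $n'\times N'$ rectangle, with parameter $\theta_0>\theta/2$ in the first column and $\theta$ elsewhere. If $N'>n'\to\infty$ and $N'/n'\to1$, then
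\[
\frac{\log Z-\min_{0<z<\theta}\{-n'\psi(z)-N'\psi(\theta-z)\}}{\sigma N'^{1/3}}
\]
converges in law to the GUE Tracy--Widom distribution, which is the law of $\mathcal A_1(x)$ for each $x$.
\end{proposition}

We also use an elementary fact.
\begin{itemize}
\item[($*$)] If $U_n\leq V_n+o_{\mathbb P}(1)$, and $U_n$ and $V_n$ converge in law to the same limit, then $V_n-U_n\to0$ in probability.
\end{itemize}
To see this, absorb the error term into $V_n$. Then $\arctan V_n-\arctan U_n$ is nonnegative and its mean tends to zero. Tightness gives the claim.

\begin{proof}[Proof of Theorem \ref{main2}]
We first remove the parity restriction from Proposition \ref{prop:AH}, for finite-dimensional distributions. Extending paths to the right shows that $\tau_k(n',N'+1)$ is at least $\tau_k(n',N')$ times a product of $k$ weights. For odd $N'$, the centred and scaled $\log\tau_k(n',N')$ therefore lies between its analogues for $N'-1$ and $N'+1$, up to $o_{\mathbb P}(1)$. These two have the same limit law. By ($*$), all three differ by $o_{\mathbb P}(1)$.

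By Theorem \ref{main} we may work in $\cR$. Let $X^-_j$ be the partition function from $(j,2)$ to $(n,N)$. Rotating the rectangle by $180$ degrees identifies
\[
X_j^-=\tau_1(n-j+1,n+m),\qquad Y_k=\tau_k(n,n+m).
\]
So part (1) holds with $X_j^-$ in place of $X_j$.

Next, $X_j\geq W_{j,1}X^-_j$, and Proposition \ref{prop:GUE} applies to $X_j$ with $n'=n-j+1$ and $N'=N$. For $j=1+\lfloor\ell xn^{2/3}\rfloor$, a Taylor expansion at $z=\theta/2$ shows that the minimum in that proposition equals
\[
-(2n-j)\psi(\theta/2)-\frac{j^2\psi'(\theta/2)^2}{4n\sigma^3}+o(n^{1/3})
=-(2n-j)\psi(\theta/2)-\sigma n^{1/3}x^2+o(n^{1/3}).
\]
Thus the centred and scaled $\log X_j$ and $\log X_j^-$ both converge in law to $\mathcal A_1(x)-x^2$. By ($*$), their difference tends to zero in probability. This proves part (1).

For part (2), let $\theta_0\geq\theta$. The weights of the first column can be coupled with larger weights of parameter $\theta$. After the same rotation,
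\[
\tau_k(n,n+m)\prod_{i=1}^kW_{i,1}\leq Z_k\leq\tau_k(n,n+m+1).
\]
By ($*$), we get $\log Z_k-\log Y_k=o_{\mathbb P}(n^{1/3})$ for each $k$, which gives part (2).
\end{proof}

\end{document}
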